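# Generalized multifractality at the spin quantum Hall transition: Energy mixing and the exponents of eigenstate determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinants of $q$ critical eigenstates at the spin quantum Hall transition have been predicted to scale, for every $q$, with the $q$-hull exponents of percolation. We derive two-sided bounds on these determinants, summed over a low-energy window, in the SU(2) network model. The only input is the standard scaling of percolation hulls. The hull exponents are exact for $q\le4$ in the bulk and for $q\le3$ at a boundary. They fail for all $q\ge6$ in the bulk and all $q\ge4$ at a boundary, because the eigenstates have different energies. The exact boundary exponent for $q=4$ is $17/2$ instead of $28/3$. The bulk exponents for $q=5$ and $q=6$ are fixed to within $1/96$ and $1/12$. At large $q$ the exponents grow at most as $q^{3/2}$. For the associated Green's-function correlators we obtain the exact exponent at every order.

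## I. Introduction

Eigenstates at an Anderson transition are multifractal [1]. Moments of a single eigenstate form only one family of critical observables. The full set, known as generalized multifractality, is labeled by Young diagrams and is built from Slater determinants of several eigenstates at nearby points [2,3]. The determinant of order $q$ corresponds to the one-column diagram $(1^q)$.

At the spin quantum Hall (SQH) transition in class C, some disorder averages map to classical percolation [4–6]. Karcher, Gruzberg, and Mirlin [7] constructed the class-C determinants and argued that they scale with the $q$-hull exponent for every $q$. Babkin *et al.* [8] extended this prediction to a reflecting boundary, and the construction has also been used in other symmetry classes [9]. The hull exponents are $x_0^{\rm h}=0$ and, for $n\ge1$,

$$x_n^{\rm h}=\frac{4n^2-1}{12}\ \ \text{(bulk)},\qquad x_n^{\rm h}=\frac{n(2n-1)}{3}\ \ \text{(boundary)}. \tag{1}$$

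Two steps of the argument remained open. First, the quantity mapped to percolation in Ref. [7] is a Green's-function correlator with broadened levels. For $q\ge4$, short hulls could give it dominant contributions. Reference [7] identified these terms and argued that they cancel. Second, the passage to eigenstates treats the $q$ states as if they had a common energy.

We show that the short-hull terms do not cancel and that the energy differences matter. The reason for the latter is simple. Consider eigenstates with energies below $E$, and let $\xi=E^{-4/7}$. A nonzero determinant requires $q$ independent local profiles. The last profile can be a further zero-energy mode, at the cost $\xi^{-d_q}$ with $d_q=x_q^{\rm h}-x_{q-1}^{\rm h}$. It can also come from the energy dependence of a mode already present, at the cost $E^2=\xi^{-7/2}$. The second option wins once $d_q>7/2$.

Let $x_q^\psi$ and $x_q^G$ be the exponents of the eigenstate determinant and of the Green's-function correlator, defined in Eq. (4). Our results are as follows.

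1. In Sec. II we find $x_q^G=\min_{0\le n\le q}[x_n^{\rm h}+\frac74(q-n)]$ for all $q$.

2. In Secs. III and IV we bound the eigenstate determinants from both sides. The bounds give $x_q^\psi=x_q^{\rm h}$ for $q\le4$ in the bulk and for $q\le3$ at a boundary.

3. For all $q\ge2$ we obtain $x_q^\psi\le x_{q-1}^{\rm h}+\frac72$. This excludes the hull exponent for $q\ge6$ in the bulk and for $q\ge4$ at a boundary. At the boundary, $x_4^\psi=17/2$ exactly. In the bulk, $35/3\le x_6^\psi\le47/4$, compared with $x_6^{\rm h}=143/12$.

4. The spectrum is subquadratic: $x_q^\psi\le\sqrt{7/3}\,q^{3/2}$ in the bulk and $x_q^\psi\le\sqrt{14/3}\,q^{3/2}$ at a boundary.

The exponents are collected in Sec. V. We take as given two scaling laws of classical percolation, stated in Sec. II C. No sigma-model or conformal-field-theory assumption about the quantum problem is made.

## II. Percolation mapping

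### A. SQH correlation functions

#### 1. Notations

The network evolution operator is $U=Su$. Here $u=\bigoplus_eu_e$ consists of independent Haar-distributed SU(2) matrices on the links. The real matrix $S$ acts at each node as a rotation by $\theta=\pi/4$ from the two incoming to the two outgoing links.

The system is a square of side $L$ with reflecting walls. The origin is at its center (bulk) or at the midpoint of a wall (boundary). We write $B_\ell$ for the set of links within distance $\ell$ of the origin. The set $B=B_{\ell_0}$ has a fixed radius, chosen large enough for the given $q$. Constants $c,C$ do not depend on $E$ or $L$.

All matrices consist of $2\times2$ blocks that are real quaternions, and sizes are counted in blocks. Such a square matrix has a nonnegative complex determinant. For $H\ge0$ the eigenvalues come in equal pairs, and we set $\operatorname{qdet}H=\sqrt{\det H}$. If $A$ has $q$ rows, the minor summation formula for Pfaffians [10] gives

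$$\operatorname{qdet}(AA^\dagger)=\sum_{|W|=q}\det A_W , \tag{2}$$

where $A_W$ consists of the columns in $W$. For Hermitian $H$ we denote a principal submatrix by $H_X$. The sum $e_q(H_B)=\sum_{X\subset B,\,|X|=q}\operatorname{qdet}H_X$ is the elementary symmetric polynomial of the eigenvalues of $H_B$, with one taken from each pair.

For a level broadening $\gamma$ we put $z=e^{-\gamma}$ and

$$K=1-zU,\qquad G=K^{-1},\qquad \rho=G+G^\dagger-1=(1-z^2)GG^\dagger . \tag{3}$$

The matrix $\rho$ is called $\Delta G$ in Ref. [7].

#### 2. Observables

Let $P$ project on the eigenstates with quasienergies $|\epsilon|\le E$. An eigenstate and its particle-hole partner form one quaternion column. By Eq. (2), $\operatorname{qdet}P_X$ is therefore the determinant $\det M_q[\psi]$ of Ref. [7] at the links $X$, summed over all choices of $q$ levels in $(0,E]$. We define

$$\langle e_q(P_B)\rangle=E^q\,\xi^{-x_q^\psi+o(1)},\qquad \langle e_q(\rho_B)\rangle\big|_{\gamma=E}=\xi^{-x_q^G+o(1)} . \tag{4}$$

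The limit is $E\to0$ with $L\ge\xi^{1+\delta_0}$, for any fixed $\delta_0>0$. For the smallest such $L$, the window contains on average about $\xi^{2\delta_0}$ levels. All our bounds on $x_q^\psi$ hold for both the upper and the lower limit of the exponent. In this normalization, Refs. [7,8] predict $x_q^\psi=x_q^G=x_q^{\rm h}$.

#### 3. Averaging over one link

To *cut* a link $y$ means to set $u_y=0$. We mark quantities in a cut network by a superscript $0$, with $\rho^0=G^0+G^{0\dagger}-1$. The variable $u=u_y$ enters only column $y$ of $K$. The Schur complement formula thus gives $G_{yy}=(1-ru)^{-1}$ and

$$\det K=|1-ru|^2\det K^0,\qquad \rho_{yy}=\frac{1-|r|^2}{|1-ru|^2}. \tag{5}$$

The quaternion $r$ is independent of $u$, and $|r|<1$. The same holds if other links have already been cut.

The expansion of $|1-ru|^{-2}$ in SU(2) characters is $\sum_m|r|^m\chi_m(ru/|r|)$. Orthogonality and $|\chi_m|\le m+1$ give

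$$\Big\langle\frac1{|1-ru|^{2}}\Big\rangle_u=1,\qquad \Big\langle\frac{1}{|1-ru|^{2}\,|1-r'u|^{2}}\Big\rangle_u\le\frac1{1-|r||r'|}, \tag{6}$$

with equality for $r'=r$.

Since $\det u=1$, a block minor of $K$ is an affine function of each $u_e\in S^3$. We will use twice that a nonnegative affine function on $S^3$ is at most twice its mean.

### B. Mapping to percolation

We need the mapping of Refs. [4–6] in the following form. Consider a block minor of $K$ divided by $\det K^0$, with any set of links cut, and possibly multiplied by one factor $\rho^0_{yy}$. Its average is unchanged if each node independently takes the angle $0$ or $\pi/2$ with equal probabilities. A proof is given in Appendix A.

The resulting classical network splits into percolation hulls. A hull has a length $N$ and a Haar-distributed holonomy $u_h$, and the holonomies are independent.

For $e\in X$, let $\sigma_e$ be the segment that starts at $e$ and runs upstream until just before the next link of $X$, which may be $e$ itself. Denote its length by $N_e$. Iterating $G=1+zUG$ shows that row $e$ of $G$ is the sum of two terms:

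- the row of that next link, multiplied by $z^{N_e}$ and a unit quaternion;
- a row supported on $\sigma_e$, with entries of modulus $z^d$ at upstream distance $d$.

The segments are disjoint, so

$$\det G_{XW}=\omega(X,W)\prod_{\text{hulls meeting }X}|1-z^Nu_h|^{-2}. \tag{7}$$

Here $\omega(X,W)=\prod_{e\in X}z^{2d(e)}$ if $W$ has one link on each $\sigma_e$, at upstream distance $d(e)$. Otherwise $\omega=0$. By Cramer's rule $\det G_{XW}$ is a minor of $K$ divided by $\det K$, so the mapping and Eq. (6) yield

$$\langle\det G_{XW}\rangle=\langle\omega(X,W)\rangle_{\rm perc}. \tag{8}$$

### C. Scaling of percolation probabilities

We use two standard properties of critical percolation, each for every $\delta>0$.

**(P1)** The probability that $n$ disjoint hull segments cross the annulus $B_{\ell'}\setminus B_\ell$ inward lies between $c(\ell/\ell')^{x_n^{\rm h}+\delta}$ and $C(\ell/\ell')^{x_n^{\rm h}-\delta}$, once $\ell$ exceeds a constant depending on $n$.

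**(P2)** Hulls have dimension $7/4$. That is, the probability that a box of side $\ell$ contains a hull segment with diameter at least $\ell/10$ and fewer than $\ell^{7/4-\delta}$ links tends to zero as $\ell\to\infty$.

These are the Coulomb-gas scaling laws [11] that also underlie Refs. [7,8]. Rigorous results on hull exponents and hull lengths for the triangular lattice are given in Refs. [12,13]. We assume (P1) and (P2) for the square lattice.

Fix a small $\delta$ with $1/\delta$ an integer, and put $R=\xi^{1+2\delta}$. It is sent to zero at the end. Appendix B shows that the following hold in $B_{3R}$, outside an event whose probability is smaller than any power of $1/\xi$:

- (a) any one hull has at most $C\ell^{7/4}\xi^\delta$ links in $B_\ell$, for $\ell\le2R$;
- (b) $\sum_{y\in B_\ell}\min(1,EN(y))\le C\ell^{7/4}\xi^{2\delta}$ for $\ell\le\xi$, where $N(y)$ is the length of the hull through $y$;
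- (c) every hull segment of diameter at least $R/2$ has at least $R^{7/4}\xi^{-\delta}$ links.

All classical sums below are bounded by powers of $\xi$, so the exceptional event can be dropped.

Assign to a link $e$ the largest *scale* $s\in\{0,\delta,2\delta,\dots,1\}$ with $\xi^s\le|e|$, and the scale $0$ if there is none. Links of equal scale form a *shell*. The *type* of a set of $q$ links is the list $\mathbf s=(s_1\ge\dots\ge s_q)$ of their scales.

Let $\gamma=E$ and $X\subset B$. A segment $\sigma_e$ carries a total weight $\sum z^{2d}\le\xi^{7s/4+O(\delta)}$ in shell $s$. This follows from (a) for $s<1$ and from the geometric series for $s=1$. If $W$ has type $\mathbf s$ and $\omega\ne0$, then $n$ segments cross the annulus between $\xi^{s_{n+1}}$ and $\xi^{s_n}$ for each $n$, where $s_{q+1}=0$. Disjoint annuli are independent, so (P1) gives

$$\Big\langle\sum_{W\text{ of type }\mathbf s}\omega(X,W)\Big\rangle_{\rm perc}\le\xi^{\sum_n(7/4-d_n)s_n+O(\delta)} . \tag{9}$$

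For lower bounds, consider $n$ inward crossings from radius $2R$ to $B_{\ell_0/2}$, and let $Y$ be their entry links. The number of possible sets $Y$ is bounded. Hence one of them has the following property:

**(Y)** With probability at least $\xi^{-x_n^{\rm h}-O(\delta)}$, all $n$ segments $\sigma_y$, $y\in Y$, reach radius $2R$ without returning to $B_{\ell_0/2}$.

### D. Green's-function correlators

Equations (2), (3), and (8) give

$$\langle\operatorname{qdet}\rho_X\rangle=\Big\langle\prod_{e\in X}(1-z^{2N_e})\Big\rangle_{\rm perc}, \tag{10}$$

which is the percolation formula of Ref. [7]. Every term is nonnegative, so no cancellation is possible.

Let $n(s)$ be the number of indices with $s_n>s$. By Eq. (9), the contribution of type $\mathbf s$ is at most $\xi^{-\Phi+O(\delta)}$, where

$$\Phi=\sum_n\Big[d_ns_n+\tfrac74(1-s_n)\Big]=\int_0^1\Big[x^{\rm h}_{n(s)}+\tfrac74\big(q-n(s)\big)\Big]ds. \tag{11}$$

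Conversely, form $X$ from the $n$ links of (Y) and $q-n$ further links of $B_{\ell_0/2}$. On the event in (Y), the first $n$ factors in Eq. (10) are of order one by (c). Each remaining factor is at least $1-z^2\ge cE$. Thus

$$x_q^G=\min_{0\le n\le q}\Big[x_n^{\rm h}+\tfrac74(q-n)\Big]. \tag{12}$$

This equals $\frac74q-\frac73$ for $q\ge3$ in the bulk and $\frac74q-\frac32$ for $q\ge2$ at a boundary.

## III. Upper bound on eigenstate determinants

The Lorentzian tails of $\rho$ admit high-energy states, which are absent from $P$. We therefore need a finer estimate than Eq. (12). In this section $\gamma=E$. Comparing functions of $U$ gives

$$P\le CE\rho,\qquad P\le CE^2\,GPG^\dagger . \tag{13}$$

### A. Separation of scales

For each type $\mathbf s$ choose any index set $I\subset\{1,\dots,q\}$, and let $\mathbf s_I$ be the corresponding sublist. We claim that

$$\operatorname{qdet}(GPG^\dagger)_X\le C\sum_{\mathbf s}\Big(\sum_{Y\text{ of type }\mathbf s_I}\operatorname{qdet}P_Y\Big)\Big(\sum_{W\text{ of type }\mathbf s}\det G_{XW}\Big). \tag{14}$$

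Both inner sums are invariant under quaternionic unitary changes of basis within the shells. Indeed, by Eq. (2) they are coefficients of $\operatorname{qdet}(1+t^{1/2}Pt^{1/2})$ and $\operatorname{qdet}(GtG^\dagger)_X$, with $t$ diagonal and constant on each shell. We may therefore assume that the matrix $A$, formed by the rows $X$ of $G$, has at most $q$ nonzero columns in each shell. Their total number $m$ is then bounded independently of $\xi$.

Write $P=\Psi\Psi^\dagger$. By Eq. (2), the left side of Eq. (14) is a sum of terms $\det(A\Psi')$, where $\Psi'$ consists of $q$ columns of $\Psi$. Insert a diagonal matrix $D$ of independent Haar unit quaternions. The function $\det(AD\Psi')$ is nonnegative and affine in each of the $m$ relevant entries. Hence

$$\det(A\Psi')\le2^m\big\langle\det(AD\Psi')\big\rangle_D=2^m\sum_W\det A_W\,\det\Psi'_W ,$$

where $\Psi'_W$ consists of the rows $W$. The equality is the complex Cauchy–Binet formula: the average removes every term that splits the two spin components of a column.

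Summing over $\Psi'$ turns $\det\Psi'_W$ into $\operatorname{qdet}P_W$. Since $P\le1$, Fischer's inequality gives $\operatorname{qdet}P_W\le\operatorname{qdet}P_Y$ for every $Y\subset W$. This proves Eq. (14).

### B. Averaging over resonances

After using $P\le CE\rho$ in Eq. (14), we face a product of two determinants. The mapping does not cover such a product. We reduce it by an induction similar to that used for Minami estimates [14].

Let $y'\in Y$, and cut this link. By the resolvent identity, each row of $G$ is the corresponding row of $G^0$ plus a multiple of row $y'$ of $G$. Also $\rho=G(1-VV^\dagger)G^\dagger$ for any contraction $V$ with $G=(1-V)^{-1}$, and cutting increases $1-VV^\dagger$. Row operations and Fischer's inequality then give

$$\operatorname{qdet}\rho_Y\le\rho_{y'y'}\operatorname{qdet}\rho^0_{Y\setminus y'} . \tag{15}$$

Write $\det G_{XW}=\mathcal N/\det K$, where $\mathcal N\ge0$ is a minor of $K$. Equations (5) and (6) imply

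$$\Big\langle\rho_{y'y'}\frac{\mathcal N}{\det K}\Big\rangle_{u_{y'}}\le\frac{\max_{u_{y'}}\mathcal N}{\det K^0}\le\frac{2\langle\mathcal N\rangle_{u_{y'}}}{\det K^0}.$$

Now write $Y=Y'\cup\{y\}$ and repeat this step for every link of $Y'$. The result is

$$\big\langle\operatorname{qdet}\rho_Y\,\det G_{XW}\big\rangle\le2^{|Y'|}\Big\langle\rho^0_{yy}\,\frac{\mathcal N}{\det K^0}\Big\rangle , \tag{16}$$

with $Y'$ cut in $K^0$ and $\rho^0$ but not in $\mathcal N$.

The mapping applies to the right side. In a classical configuration:

- $\mathcal N=\omega(X,W)\prod|1-z^Nu_h|^2$, with the product over hulls that miss $X$;
- $\det K^0$ is the same product over hulls that miss $Y'$;
- $\rho^0_{yy}=1$ if the hull of $y$ meets $Y'$, and $\rho^0_{yy}=(1-z^{2N})/|1-z^Nu_h|^2$ otherwise.

We average the holonomies with Eq. (6). Each hull that meets $Y'$ but not $X$ gives a factor of at most $2$. Therefore

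$$\big\langle\operatorname{qdet}\rho_Y\,\det G_{XW}\big\rangle\le4^{|Y'|}\big\langle t_y\,\omega(X,W)\big\rangle_{\rm perc}. \tag{17}$$

Here $t_y=1$ if the hull of $y$ meets $X\cup Y'$, and $t_y=1-z^{2N(y)}$ otherwise. If all links of $Y$ are cut, the same bound holds without $t_y$.

### C. Sum over scales

Fix an index $k\le q$. Let $I$ consist of all $n$ with $s_n<7/8$, together with $k$ if $s_k<1$. In the latter case we take the distinguished link $y$ in the shell $s_k$.

By (a) and (b), the sum of $Et_y$ over this shell is at most $\xi^{-\frac74(1-s_k)+O(\delta)}$. Every other link of $Y$ contributes $E$ times the number of links in its shell, which is at most $\xi^{-2(7/8-s_n)+O(\delta)}$.

Combining Eqs. (9), (13), (14), and (17), we find

$$\langle\operatorname{qdet}P_X\rangle\le E^q\max_{\mathbf s}\xi^{-\Phi'+O(\delta)},\qquad \Phi'=\Phi+\tfrac74(1-s_k)+2\sum_{n\ne k}\max\big(0,\tfrac78-s_n\big),$$

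with $\Phi$ from Eq. (11). We write $\Phi'$ as an integral over $s$ and minimize the integrand separately for $s>7/8$ and $s<7/8$. This gives

$$x_q^\psi\ge\tfrac18\Phi_>+\tfrac78\Phi_< , \tag{18}$$

$$\Phi_>=\min_{0\le n\le q}\Big[x_n^{\rm h}+\tfrac74(q-n)+\tfrac74\mathbf 1_{n<k}\Big],\qquad \Phi_<=\min_{0\le n\le q}\Big[x_n^{\rm h}+\tfrac{15}4(q-n)-\tfrac14\mathbf 1_{n<k}\Big].$$

## IV. Lower bounds on eigenstate determinants

We construct explicit low-energy test states. Suppose that $\mathsf A$ and $\mathsf B$ each have $q$ columns of bounded norm, and that the columns of $\mathsf A$ are supported in $B$. Then

$$\det(\mathsf A^\dagger P\,\mathsf B)\le C\operatorname{qdet}(\mathsf A^\dagger P\,\mathsf A)\le C\,e_q(P_B). \tag{19}$$

We will choose the columns so that the matrix on the left is block triangular.

### A. Waves from distant sources

Following the idea of using states fed by distant contacts [15], let $\mathcal F$ be the set of links outside $B_R$. In this section

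$$\gamma=R^{-7/4}\xi^{-2\delta},\qquad \tilde\rho=\gamma\,G\,\mathbf 1_{\mathcal F}\,G^\dagger .$$

Thus $\gamma=E\xi^{-O(\delta)}$ and $\gamma/E\to0$.

Take the set $Y$ from (Y). By Eqs. (2) and (8), $\langle\operatorname{qdet}\tilde\rho_Y\rangle$ is the percolation average of $\prod_{y\in Y}\gamma\sum z^{2d}$, where each sum runs over $\sigma_y\cap\mathcal F$. Consider a segment up to its first visit to radius $2R$. On this part $z^{2d}\ge\frac12$ by (a), and at least $R^{7/4}\xi^{-\delta}$ of its links lie in $\mathcal F$ by (c). Hence

$$\langle\operatorname{qdet}\tilde\rho_Y\rangle\ge\xi^{-x_n^{\rm h}-O(\delta)} . \tag{20}$$

We next confine these waves to the energy window without changing them in $B$. Fix an integer $p>q$, put $\eta=E\xi^{-\delta}$ and $z_j=ze^{-j\eta}$, and define

$$\phi(U)=\prod_{j=1}^p\frac{1-z_j/z}{1-z_jU}.$$

This filter satisfies $\|\phi(U)\|\le1$ and $\|(1-P)\phi(U)\|\le C\xi^{-p\delta}$. For integers $2-q\le m\le1$, partial fractions give

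$$\phi(U)\,G^m=\delta_{m,1}\,G+\sum_{j=1}^pc_{mj}\,G(z_j),\qquad |c_{mj}|\le C. \tag{21}$$

The added terms do not connect $\mathcal F$ to $B$. By Eq. (8), $\langle\sum_{w\in\mathcal F}|G(z_j)_{yw}|^2\rangle$ is a classical sum of $z_j^{2d}$. For $y\in B$, property (c) restricts it to $d\ge\xi^{3\delta/2}/\eta$. It is therefore smaller than any power of $1/\xi$.

For a unit vector $v$ supported in $\mathcal F$, set

$$\beta_b(v)=\gamma^{b+1}\phi(U)\,G^{b+1}v .$$

These vectors have bounded norm. For $y\in B$ and $0\le b\le a<q$, Eq. (21) with $m=b+1-a$ gives

$$\big[K^aP\,\beta_b(v)\big]_y\approx\delta_{ab}\,\gamma^{b+1}[Gv]_y . \tag{22}$$

The error is bounded, uniformly in $v$, by a random variable with mean $O(\xi^{-M})$. Here $M$ can be made arbitrarily large by increasing $p$. Since the bound is uniform, $v$ may depend on the disorder.

### B. Wronskian inequality

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition of $q$, with column lengths $n_b=\#\{j:\lambda_j>b\}$. Order the links of $Y$ as $y_1,\dots,y_n$, and put $Y_m=\{y_1,\dots,y_m\}$.

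Obtain $v_1,\dots,v_n$ by Gram–Schmidt orthonormalization of the vectors $\mathbf 1_{\mathcal F}G^\dagger|y_j\rangle$. If these are linearly dependent, the bounds below are trivial. By construction,

$$\det\big([Gv_i]_{y_j}\big)_{i,j\le m}=\gamma^{-m}\operatorname{qdet}\tilde\rho_{Y_m}.$$

As columns of $\mathsf A$ take $(K^\dagger)^a|y_j\rangle$ with $0\le a<\lambda_j$. They are supported in $B$ because $U$ is local. As columns of $\mathsf B$ take $\beta_b(v_i)$ with $0\le b<\lambda_i$.

By Eq. (22), $\mathsf A^\dagger P\,\mathsf B$ is block triangular in $(a,b)$ up to negligible errors. Its entries are bounded, so the error in its determinant is negligible as well. The diagonal block $b$ has determinant $\gamma^{(2b+1)n_b}\operatorname{qdet}\tilde\rho_{Y_{n_b}}$. Since $\sum_b(2b+1)n_b=\sum_j\lambda_j^2$, Eq. (19) becomes

$$e_q(P_B)\ge c\,\gamma^{\sum_j\lambda_j^2}\prod_b\operatorname{qdet}\tilde\rho_{Y_{n_b}}-\mathcal E,\qquad \langle\mathcal E\rangle=O(\xi^{-M}). \tag{23}$$

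The product is the observable that Ref. [7] associates with the diagram $\lambda$, here built from waves of a common energy. Thus every diagram with $q$ boxes contributes to the $(1^q)$ determinant of eigenstates.

Equation (23) holds for every ordering of $Y$. Choose the ordering that takes the largest available Schur complement of $\tilde\rho_Y$ at each step. These pivots do not increase, so $\operatorname{qdet}\tilde\rho_{Y_m}\ge(\operatorname{qdet}\tilde\rho_Y)^{m/n}$. The product in Eq. (23) is then at least $(\operatorname{qdet}\tilde\rho_Y)^{q/n}$. Jensen's inequality and Eq. (20) give

$$x_q^\psi\le\frac qn\,x_n^{\rm h}+\frac74\Big(\sum_j\lambda_j^2-q\Big). \tag{24}$$

In particular, $\lambda=(1^q)$ yields $x_q^\psi\le x_q^{\rm h}$.

For the asymptotic bound, write $x_n^{\rm h}\le hn^2$, with $h=1/3$ in the bulk and $h=2/3$ at a boundary. Take rows whose lengths differ by at most one, so that $\sum_j\lambda_j^2\le q^2/n+n/4$. Let $n_*=\sqrt{7q/(4h)}$.

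If $n_*\le q$, choose $n=\lceil n_*\rceil$. The right side of Eq. (24) is then at most $\sqrt{7h}\,q^{3/2}+(h-\frac{21}{16})q$. If $n_*>q$, choose $n=q$ and use $hq^2\le hqn_*$. In both cases

$$x_q^\psi\le\sqrt{7h}\;q^{3/2}. \tag{25}$$

### C. A resonant link

For $q=n+1$ we can avoid the loss in Jensen's inequality. Fix $y\in Y$. As columns of $\mathsf A$ take $|y_1\rangle,\dots,|y_n\rangle$ and $\alpha=K^\dagger|y\rangle$. As columns of $\mathsf B$ take $\beta_0(v_1),\dots,\beta_0(v_n)$ and $P\alpha/\|P\alpha\|$.

By Eq. (22), the last row of $\mathsf A^\dagger P\,\mathsf B$ is negligible except for its last entry. That entry is $\|P\alpha\|\ge(1-z)\sqrt{P_{yy}}$. Therefore

$$e_{n+1}(P_B)\ge c\,\gamma^{n+2}\,P_{yy}\operatorname{qdet}\tilde\rho_Y-\mathcal E. \tag{26}$$

We now average over $u=u_y$. The cofactor in $\det G_{YW}$ omits column $y$ of $K$. By Eq. (5),

$$\operatorname{qdet}\tilde\rho_Y=\frac{\Theta}{|1-ru|^2},$$

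with $\Theta$ independent of $u$.

Let $\rho'$ be the matrix (3) with broadening $E$. Comparing the two Lorentzians inside and outside the window gives

$$\rho_{yy}\le\frac C\gamma\,P_{yy}+\frac{C\gamma}{E}\,\rho'_{yy}.$$

Multiply this by $|1-ru|^{-2}$ and average over $u$. By Eqs. (5) and (6), the left side gives exactly $1$, and $\langle\rho'_{yy}|1-ru|^{-2}\rangle_u\le2$. Since $\gamma/E\to0$, it follows that $\langle P_{yy}|1-ru|^{-2}\rangle_u\ge c\gamma$. Hence

$$\langle P_{yy}\operatorname{qdet}\tilde\rho_Y\rangle\ge c\gamma\,\langle\operatorname{qdet}\tilde\rho_Y\rangle .$$

This is a lattice counterpart of the Weyl relation $x_{(2,1^{n-1})}=x_{(1^n)}$ [2,7]. With Eqs. (20) and (26), it gives

$$x_q^\psi\le x_{q-1}^{\rm h}+\tfrac72\qquad(q\ge2). \tag{27}$$

## V. Scaling exponents

It remains to evaluate Eq. (18).

In the bulk we choose $k=\min(q,5)$.

- For $q\le4$, both minima equal $x_q^{\rm h}$.
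- For $q=5$, $\Phi_>=49/6$ and $\Phi_<=33/4$. Hence $x_5^\psi\ge\frac{33}4-\frac1{96}$.
- For $q\ge6$, $\Phi_>=\frac74q-\frac7{12}$ at $n=3$, and $\Phi_<=\frac{15}4q-\frac{127}{12}$ at $n=6$. Hence $x_q^\psi\ge\frac72q-\frac{28}3$.

At a boundary we choose $k=\min(q,3)$.

- For $q\le2$, both minima equal $x_q^{\rm h}$.
- For $q\ge3$, both are attained at $n=3$, with $\Phi_>=\frac74q-\frac14$ and $\Phi_<=\frac{15}4q-\frac{25}4$. Hence $x_q^\psi\ge\frac72q-\frac{11}2$.

The last bound meets Eq. (24) at $q=3$ and Eq. (27) at $q=4$.

For $q\ge2$, the increments are $d_q=(2q-1)/3$ in the bulk and $d_q=(4q-3)/3$ at a boundary. Equation (27) thus excludes $x_q^\psi=x_q^{\rm h}$ for all $q\ge6$ and all $q\ge4$, respectively.

**Table I.** Hull exponents predicted in Refs. [7,8] and the exponents derived here. Square brackets give lower and upper bounds.

| $q$ | bulk $x_q^{\rm h}$ | bulk $x_q^\psi$ | bulk $x_q^G$ | boundary $x_q^{\rm h}$ | boundary $x_q^\psi$ | boundary $x_q^G$ |
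|---|---|---|---|---|---|---|
| 1 | 1/4 | 1/4 | 1/4 | 1/3 | 1/3 | 1/3 |
| 2 | 5/4 | 5/4 | 5/4 | 2 | 2 | 2 |
| 3 | 35/12 | 35/12 | 35/12 | 5 | 5 | 15/4 |
| 4 | 21/4 | 21/4 | 14/3 | 28/3 | **17/2** | 11/2 |
| 5 | 33/4 | [791/96, 33/4] | 77/12 | 15 | [12, 77/6] | 29/4 |
| 6 | 143/12 | **[35/3, 47/4]** | 49/6 | 22 | [31/2, 37/2] | 9 |

## VI. Conclusions

We have determined the range in which SQH eigenstate determinants follow the percolation hull exponents, up to one undecided order in the bulk.

1. At a boundary the hull law holds if and only if $q\le3$. The next exponent is exactly $17/2$.

2. In the bulk it holds for $q\le4$ and fails for $q\ge6$. For $q=5$ it is correct to within $1/96$.

3. The eigenstate exponents lie between a linear function of $q$ and a multiple of $q^{3/2}$. The Green's-function exponents are known exactly and are eventually linear.

These results concern the identification of eigenstate determinants with pure-scaling operators. They do not challenge the hull exponents as operator dimensions at a common energy. The violation of generalized parabolicity found in Ref. [7] requires only $q\le3$ and is unaffected.

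Some questions remain open. Our observable is summed over the levels in a window and over positions in a fixed neighborhood. The upper bound of Sec. III holds for every arrangement of links, whereas the lower bounds hold for the sum. We have not isolated precisely the $q$ lowest levels, which are used in simulations. Nor have we computed the amplitudes that set the crossover length to the new exponents. We conjecture that the upper bounds $33/4$ and $47/4$ are the exact bulk values for $q=5$ and $q=6$.

The triangular structure behind Eq. (23) relies on locality rather than on class-C symmetry. We therefore expect energy mixing to affect high-order eigenstate determinants at other Anderson transitions as well. Establishing this would require a substitute for the propagation bound that percolation supplies here.

## Appendix A: Details of the percolation mapping

The argument uses the singlet states of Ref. [4].

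The quantities in Sec. II B are invariant under conjugation of $U$ by SU(2) matrices on the links. We write each $u_e$ as a product of two independent Haar matrices and attach one to each end of the link. A node is then described by

$$g=\operatorname{diag}(u_1,u_2)\,R_\theta\operatorname{diag}(u_3,u_4),$$

where $R_\theta$ is a real rotation. Different nodes are independent.

A minor of $K$ is a linear combination of matrix elements of $g$ in the exterior algebra of $\mathbb C^4$. For $\|V\|\le z<1$, the series $1/\det(1-V)=\sum_m\operatorname{tr}\operatorname{Sym}^mV$ converges uniformly. It expresses $1/\det K^0$ through matrix elements of $g$ in the symmetric algebra. A factor $\rho^0_{yy}=\operatorname{tr}G^0_{yy}-1$ is generated by differentiating with respect to the damping on link $y$.

We thus need the average of $g$ acting on polynomials in fermions $f_{a\sigma}$ and bosons $b_{a\sigma}$, where $a=1,2$ labels the channel. The Haar averages project on states that are singlets in each channel. The singlets of channel $a$ are

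$$1,\qquad \tau_a=f_{a\uparrow}f_{a\downarrow},\qquad \tau'_a=f_{a\uparrow}b_{a\downarrow}-f_{a\downarrow}b_{a\uparrow}.$$

They obey $\tau_a^2=\tau_a\tau_a'=\tau_a'^2=0$. The sums $\tau_1+\tau_2$ and $\tau_1'+\tau_2'$ are invariant under $R_\theta$.

Every state with both channels occupied is therefore a one-channel singlet times an invariant. For example, $\tau_1\tau_2'=\tau_1(\tau_1'+\tau_2')$. Consequently $R_\theta$ maps each nonvacuum singlet state to a quadratic form in $\cos\theta$ and $\sin\theta$. The mixed term has an odd number of particles in each channel and is removed by the projection.

The average is thus affine in $\cos^2\theta$. Its value at $\theta=\pi/4$ is the mean of its values at $0$ and $\pi/2$. Applying this to each node in turn proves the mapping.

## Appendix B: Lengths of hulls

Let $n_\ell$ be the number of links in a box of side $\ell$ that lie on hulls of diameter at least $\ell$. Take $m\ge2$ distinct links in the box, with nearest-neighbor distances $\Delta_i$. If all of them lie on such hulls, then disjoint annuli of radii $\Delta_i/3$ are crossed.

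By (P1), this has probability at most $C\prod_i\Delta_i^{-\nu}$ for any $\nu<1/4$. The bound persists near a wall: split the annulus at the distance to the wall and use $1/3>1/4$.

Let $\Delta_i'$ be the distance from link $i$ to the nearest link with a smaller index. A point in the plane is the nearest neighbor of at most six others, so

$$\prod_i(\Delta_i/\ell)^{-\nu}\le C\prod_{i\ge2}(\Delta_i'/\ell)^{-7\nu}.$$

Since $7\nu<2$, summing over the links in reverse order gives $\langle n_\ell^m\rangle\le C\ell^{m(2-\nu)}$. Markov's inequality with large $m$ and a union bound now show that $n_\ell\le\ell^{7/4}\xi^\delta$ for all dyadic boxes meeting $B_{3R}$ with $\ell\le R$. The exceptional probability is smaller than any power of $1/\xi$.

Property (a) follows by covering the part of the hull in $B_\ell$ with a bounded number of boxes, whose side is comparable to the smaller of $\ell$ and the hull diameter.

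For (b), hulls of diameter at least $\ell$ contribute at most $C\ell^{7/4}\xi^\delta$. Hulls of diameter about $\ell'<\ell$ occupy at most $C\ell^2\ell'^{-1/4}\xi^\delta$ links of $B_\ell$, and each has length at most $C\ell'^{7/4}\xi^\delta$. The sum over dyadic $\ell'$ is at most $CE\ell^{7/2}\xi^{2\delta}$. Property (b) follows because $E\ell^{7/4}\le1$.

For (c), tile the plane by boxes of side $\ell=R^{1-\delta/8}$. A segment violating (c) passes through a connected chain of at least $cR/\ell$ boxes. The threefold enlargement of each box contains a subsegment of the kind excluded in (P2), with $\delta/4$ in place of $\delta$. These events have vanishing probability and a finite range of dependence. Summing over chains bounds the total probability by $CR^2e^{-cR/\ell}$.
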